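# Efficient Blocks Estimators for the Extremal Index

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find the smallest asymptotic variance with which the extremal index of a stationary sequence can be estimated from a given number of extreme observations. First we factorize the sliding blocks estimator of Robert, Segers and Ferro. Under weaker conditions than theirs, this removes one of the two terms in their asymptotic variance. The remaining term is the variance of the classical blocks and runs estimators, and it is the arithmetic mean of a spectral function determined by the shape of the clusters. By combining several block sizes with estimated weights, we replace this arithmetic mean by the geometric mean. A matching minimax lower bound shows that no estimator does better under the same conditions.

**AMS 2000 subject classifications:** Primary 60G70, 62G32; secondary 62G20, 62C20.
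**Keywords and phrases:** asymptotic efficiency, clusters of extremes, extremal index, minimax bound, sliding blocks, strong mixing, Szegő's theorem.

## 1. Introduction

Let $(X_n)_{n\in\mathbb N}$ be strictly stationary with marginal distribution function $F$, and write $\bar F=1-F$ and $M_r=\max(X_1,\dots,X_r)$. Fix $\tau>0$ and thresholds $u_r$ with $r\bar F(u_r)\to\tau$. The extremal index $\theta\in(0,1]$, which we assume to exist, is the constant such that $\Pr(M_r\le u_r)\to e^{-\theta\tau}$ whatever the value of $\tau$. We ask how accurately $\theta$ can be estimated from $X_1,\dots,X_n$.

Robert, Segers and Ferro [14] estimate $\Pr(M_r\le u_r)$ from sliding blocks of length $r=r_n$. Put $k_n=\lfloor n/r_n\rfloor$ and $\alpha=\theta\tau$, and let $c^2$ be the squared coefficient of variation of the limiting cluster size distribution. Their main result is that the estimation error for $\theta$, multiplied by $\sqrt{k_n}$, is asymptotically normal with variance

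$$
\frac{\theta^2c^2}{\alpha}+\frac{2\theta^2}{\alpha^3}\Big(e^\alpha-1-\alpha-\frac{\alpha^2}2\Big). \tag{1.1}
$$

The second term always exceeds $\theta^2/3$. Other estimators based on sliding block maxima are studied in [13], [2] and [5]. When $\theta=1$, so that $c^2=0$, the pseudo maximum likelihood estimator has asymptotic variance $0.2726$ and the CFG-type estimator of [5] has $0.1588$.

A second line of work uses runs, or blocks so short that they rarely contain an exceedance [12, 18]. Drees and Neblung [8] showed that these estimators share one asymptotic variance, which in our normalization is the first term of (1.1). They require a bias condition of their own, at the short block or run length. To our knowledge, $\theta^2c^2/\alpha$ is the smallest variance available from $\tau k_n$ exceedances without assumptions on the marginal tail, and no efficiency bound is known. For regularly varying sequences, an accurate estimate of the tail index can be exploited as well [6].

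We prove three results.

1. A factorized sliding blocks estimator has variance $\theta^2c^2/\alpha$ under a subset of the conditions of [14], with strong mixing in place of maximal correlation.
2. Under the natural versions of these conditions for several thresholds, a combination of such estimators has variance $\theta^2g/\alpha$ and uses no additional observations. Here $c^2$ and $g$ are the arithmetic and the geometric mean of one explicit function. The ratio $g/c^2$ can be arbitrarily small.
3. The constant $\theta^2g/\alpha$ is optimal among all estimators.

Several thresholds have been combined before, by Drees [7] to reduce the bias and by Sun and Samorodnitsky [15] to bring in observations below a given threshold. Aggregation over block sizes is used for copulas in [19]. Our factorization rests on the known fact that a one-dependent binary sequence is determined by the probabilities of its runs [1, 4].

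Section 2 defines the estimators. Section 3 states the conditions and analyses the limiting covariances. Asymptotic normality is established in Section 4, the variance is minimized in Section 5, and the lower bound is given in Section 6. Section 7 contains examples. The proofs are in the appendices.

## 2. The estimators

As in [14], put

$$
F_r(u)=\Pr(M_r\le u),\qquad \theta_r(u)=-\frac{\log F_r(u)}{r\bar F(u)},\qquad N_r(u)=\sum_{i=1}^rI(X_i>u).
$$

Divide $\{1,\dots,r\}$ into $m$ sub-blocks $B_i=\{\lfloor (i-1)r/m\rfloor+1,\dots,\lfloor ir/m\rfloor\}$. For $S\subset\{1,\dots,m\}$, let

$$
\hat a_S(u)=\frac1{n-r+1}\sum_{t=0}^{n-r}I\Big(\max_{j\in B_i}X_{t+j}>u\text{ for all }i\in S\Big),\qquad a_S(u)=\mathrm E[\hat a_S(u)].
$$

By inclusion and exclusion, the sliding blocks estimator of $F_r(u)$ in [14] equals $\sum_S(-1)^{|S|}\hat a_S(u)$.

Call the maximal intervals of consecutive integers in $S$ its *runs*. Sub-blocks belonging to different runs are nearly independent, a fact that the sliding blocks estimator does not use. For a vector $y=(y_C)$ indexed by the nonempty intervals $C\subset\{1,\dots,m\}$, put

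$$
\Phi(y)=\sum_{S\subset\{1,\dots,m\}}(-1)^{|S|}\prod_{C\text{ a run of }S}y_C .
$$

With $\hat a(u)=(\hat a_C(u))_C$, the *factorized blocks estimator* is

$$
\hat\theta_{n,r}(u)=-\frac{\log\Phi(\hat a(u))}{(r/n)N_n(u)} .
$$

We set it equal to one when this expression is undefined. Splitting off the last run shows that $\Phi(y)=\Phi_m$, where

$$
\Phi_{-1}=\Phi_0=1,\qquad \Phi_j=\Phi_{j-1}+\sum_{i=1}^j(-1)^{j-i+1}y_{\{i,\dots,j\}}\Phi_{i-2}. \tag{2.1}
$$

So $\Phi$ can be evaluated in $O(m^2)$ operations. For $m\le2$, $\Phi(\hat a(u))$ is the sliding blocks estimator of $F_r(u)$ itself.

We also use blocks longer than $r_n$, with correspondingly higher thresholds. For $0<x\le1$, let $r_n(x)=\lfloor r_n/x\rfloor$ and $u_n(x)=u_{r_n(x)}$. Let $\hat u_n(x)$ be the $\lceil\tau n/r_n(x)\rceil$-th largest observation. Taking $m=m_n$, define

$$
\hat\theta_n(x)=\hat\theta_{n,r_n(x)}\big(u_n(x)\big),\qquad \tilde\theta_n(x)=\hat\theta_{n,r_n(x)}\big(\hat u_n(x)\big).
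$$

The second version depends only on the ranks.

## 3. Asymptotic variances and covariances

Throughout, $l_n,s_n,r_n,m_n$ are positive integers such that

$$
l_n\to\infty,\quad l_n=o(s_n),\quad s_n=o(r_n),\quad r_n=o(n),\quad m_n\to\infty,\quad m_n^4s_n=O(r_n). \tag{3.1}
$$

One may always take $m_n=\lfloor(r_n/s_n)^{1/4}\rfloor$.

Let $\alpha_{n,l}(u)$ be the supremum of $|\Pr(A\cap B)-\Pr(A)\Pr(B)|$ over $t\le n-l$ and events $A$ and $B$ determined by the indicators $I(X_i>u)$ with $1\le i\le t$ and with $t+l\le i\le n$, respectively. At a single threshold we use three conditions.

- **(M)** $(n/s_n)\,\alpha_{n,l_n}(u_{r_n})\to0$.
- **(C)** The law of $N_{s_n}(u_{r_n})$ given $M_{s_n}>u_{r_n}$ converges, together with its second moment, to a law $(\pi_j)_{j\ge1}$ with finite second moment.
- **(B)** $\theta_{r_n}(u_{r_n})-\theta=o(k_n^{-1/2})$.

Under (M) and (C), the mean of $\pi$ is $1/\theta$ (see Lemma B.3), so that $c^2=\theta^2\sum_j j^2\pi_j-1$.

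In the numbering of the arXiv version of [14], (C) is (3.8), (B) is (4.2), and (M) follows from (3.7). Requiring $l_n\to\infty$ is no restriction, since $\alpha_{n,l}$ decreases in $l$. We do not need the summability conditions in (3.1) and (3.5) of that paper, nor its higher moment condition (4.1).

To handle several thresholds, define a *cluster shape* as a random sequence $1=Q_1\ge Q_2\ge\dots\ge0$ such that $\mathrm E[\zeta(1)^2]<\infty$, where

$$
\zeta(x)=\sum_{j\ge1}I(U\le xQ_j),\qquad 0<x\le1,
$$

and $U$ is uniform on $(0,1)$ and independent of $Q$. This is the multiplicative form of limiting clusters found by Hsing [11].

- **(M\*)** Condition (M) holds with the variables $\max(X_i,u_{r_n})$ in place of the indicators.
- **(C\*)** Condition (C) holds, and there is a cluster shape $Q$ such that, for all $x_1,\dots,x_d\in(0,1]$, the law of $(N_{s_n}(u_n(x_j)))_{j\le d}$ given $M_{s_n}>u_{r_n}$ converges to that of $(\zeta(x_j))_{j\le d}$.
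- **(B\*)** $\sup_{r\ge r_n}|\theta_r(u_r)-\theta|=o(k_n^{-1/2})$.

For $r_n=\lfloor n^\kappa\rfloor$ with $0<\kappa<1$, condition (B\*) is equivalent to (B). Indeed, each $r\ge r_n$ equals $r_{n'}$ for some $n'\ge n$, and $k_{n'}\ge k_n/2$ when $n$ is large.

Under (C\*), $\pi$ is the law of $\zeta(1)$ and $1/\theta=\mathrm E\sum_jQ_j$. Put

$$
\eta(x)=I(U\le x)-\theta\zeta(x),\qquad \Gamma(x,y)=\frac{\mathrm E[\eta(x)\eta(y)]}{xy}.
$$

Then $\mathrm E\,\eta(x)=0$ and $\Gamma(1,1)=c^2$, and $\Gamma$ is continuous by dominated convergence. Up to a constant factor, $\Gamma$ will be the asymptotic covariance function of our estimators. Its counterpart for short blocks was obtained in [7].

Let $\nu$ be the Cauchy distribution with scale $1/2$, that is, $\nu(\mathrm d\omega)=\mathrm d\omega/\{2\pi(\frac14+\omega^2)\}$. Define

$$
f(\omega)=\mathrm E\Big|1-\theta\sum_{j\ge1}Q_j^{1/2+\mathrm i\omega}\Big|^2,\qquad g=\exp\int\log f\,\mathrm d\nu . \tag{3.2}
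$$

**Proposition 3.1.** *For every cluster shape, the series in (3.2) converges in $L^2(\Pr\otimes\nu)$, and $c^2=\int f\,\mathrm d\nu$. Moreover,*

$$
g=\inf\Big\{\sum_{i,j=1}^dw_iw_j\Gamma(x_i,x_j):\ d\ge1,\ x_j\in(0,1],\ w_j\in\mathbb R,\ \sum_jw_j=1\Big\}. \tag{3.3}
$$

*In particular $g\le c^2$, with equality if and only if $f$ is constant almost everywhere.*

## 4. Asymptotic normality

The first theorem concerns the block size, threshold and bias condition of [14].

**Theorem 4.1.** *If (M) and (C) hold, then*

$$
\sqrt{k_n}\big(\hat\theta_{n,r_n}(u_{r_n})-\theta_{r_n}(u_{r_n})\big)\xrightarrow{d}N(0,\theta^2c^2/\alpha).
$$

*If (B) holds too, then $\theta_{r_n}(u_{r_n})$ may be replaced by $\theta$.*

The centring is the same as for the sliding blocks estimator, but the second term of (1.1) has disappeared. When $\theta=1$, the error is $o_p(k_n^{-1/2})$.

For thresholds given by order statistics we add one condition.

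- **(R)** $F$ is continuous, $r\bar F(u_r)=\tau$ for all $r>\tau$, and $k_n=o(r_n^2)$.

The last requirement is already forced by (B) when the observations are independent.

**Theorem 4.2.** *If (M\*), (C\*) and (B\*) hold, then for $x_1,\dots,x_d\in(0,1]$,*

$$
\sqrt{k_n}\big(\hat\theta_n(x_j)-\theta\big)_{j\le d}\xrightarrow{d}N(\mathbf 0,\Sigma),\qquad \Sigma_{ij}=\frac{\theta^2}{\alpha}\Gamma(x_i,x_j).
$$

*If (R) holds too, then $\tilde\theta_n(x)-\hat\theta_n(x)=o_p(k_n^{-1/2})$ for every $x\in(0,1)$.*

## 5. Estimating and minimizing the asymptotic variance

Fix $d$ and let $x_j=j/(d+1)$ for $j=1,\dots,d$. Let $N_{ij}$ be the number of exceedances of $u_n(x_j)$ in the $i$th disjoint block of length $s_n$. Put

$$
\hat\eta_{ij}=I(N_{ij}>0)-\hat\theta_n(x_j)N_{ij},\qquad
\hat\Sigma_{jj'}=\frac1{k_n\tau^2x_jx_{j'}}\sum_{i=1}^{\lfloor n/s_n\rfloor}\hat\eta_{ij}\hat\eta_{ij'} .
$$

With $\mathbf 1$ the vector of ones and $\mathbf I$ the identity matrix, define

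$$
\hat w=\frac{(\hat\Sigma+\mathbf I/d)^{-1}\mathbf 1}{\mathbf 1^\top(\hat\Sigma+\mathbf I/d)^{-1}\mathbf 1},\qquad
\hat\theta_n^{[d]}=\sum_{j=1}^d\hat w_j\,\hat\theta_n(x_j).
$$

Define $\tilde\theta_n^{[d]}$ in the same way from $\hat u_n(x_j)$ and $\tilde\theta_n(x_j)$. Neither estimator requires knowledge of the cluster shape.

**Theorem 5.1.** *If (M\*), (C\*) and (B\*) hold, then for every $d$,*

$$
\sqrt{k_n}\big(\hat\theta_n^{[d]}-\theta\big)\xrightarrow{d}N(0,\sigma_d^2),\qquad \hat w^\top\hat\Sigma\hat w\xrightarrow{p}\sigma_d^2,
$$

*where $\sigma_d^2\to\theta^2g/\alpha$ as $d\to\infty$. If $d_n\to\infty$ sufficiently slowly, at a rate that may depend on the process, then*

$$
\sqrt{k_n}\big(\hat\theta_n^{[d_n]}-\theta\big)\xrightarrow{d}N(0,\theta^2g/\alpha).
$$

*Under (R), the same statements hold for the versions based on order statistics.*

**Remark 5.2.** The proofs allow the law of the process, and hence the quantiles $u_r$ in (R), to depend on $n$. The extremal index $\theta_n$ of the $n$th process then replaces $\theta$ in (B\*) and in the centring. In the variances, $\theta$ stands for $1/\mathrm E\sum_jQ_j$, which is the limit of $\theta_n$.

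## 6. A lower bound for all estimators

Fix $\tau$ and sequences satisfying (3.1) and $k_n=o(r_n^2)$. Let the loss $\ell\ge0$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. For a cluster shape $Q$, put

$$
\mathcal R(Q)=\mathrm E\big[\ell\big(Z\sqrt{\theta^2g/\alpha}\big)\big],\qquad Z\sim N(0,1).
$$

Call $T_n$ a *tail estimator* if it is a function of $(\max\{X_t,\hat u_n(1)\})_{t\le n}$. Such an estimator may use both the values and the times of the largest observations. An example is $\tilde\theta_n^{[d]}$.

**Theorem 6.1.** *Let $Q$ be any cluster shape and $T_n=T_n(X_1,\dots,X_n)$ any sequence of estimators.*

*(a) There are stationary processes, one for each $n$, with extremal indices $\theta_n$, which satisfy (M\*), (C\*) with shape $Q$, (B\*) and (R), and for which*

$$
\liminf_{n\to\infty}\mathrm E\big[\ell\big(\sqrt{k_n}(T_n-\theta_n)\big)\big]\ge\mathcal R(Q).
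$$

*(b) Let the $T_n$ be tail estimators and let $\delta>0$. There is a single stationary, finitely dependent process satisfying (M\*), (C\*), (B\*) and (R), whose shape $Q'$ has parameters $\theta',c'^2,g'$ within $\delta$ of those of $Q$, and for which*

$$
\limsup_{n\to\infty}\mathrm E\big[\ell\big(\sqrt{k_n}(T_n-\theta')\big)\big]\ge\mathcal R(Q').
$$

A change of shape is unavoidable in (b), since the constant $T_n=\theta$ makes no error when the shape is $Q$. Part (a), Theorem 5.1 and Remark 5.2 together give the exact minimax risk.

**Corollary 6.2.** *For every cluster shape $Q$,*

$$
\inf_{(T_n)}\ \sup\ \limsup_{n\to\infty}\mathrm E\big[\ell\big(\sqrt{k_n}(T_n-\theta_n)\big)\big]=\mathcal R(Q),
$$

*where the supremum is over all sequences of stationary processes satisfying (M\*), (C\*) with shape $Q$, (B\*) and (R).*

The bound refers to these conditions and to the given $\tau$. It does not cover smaller models, such as those that also impose a rate of convergence on the marginal tail or on the whole law of the clusters.

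## 7. Examples

**Example 7.1** (Moving maximum process). Let $X_t=\max(W_t,\phi W_{t-1})$, where $0<\phi<1$ and the $W_t$ are independent unit Fréchet variables. The shape is $(1,\phi,0,\dots)$, $\theta=1/(1+\phi)$, and $\theta_r(u_r)-\theta=O(1/r)$ at the quantiles in (R). All conditions hold if $k_n=o(r_n^2)$.

Here $f(\omega)=\theta^2\phi\,|1-\phi^{1/2+\mathrm i\omega}|^2$. The function $\log|1-\phi^z|$ is bounded and harmonic on $\operatorname{Re}z>1/2$, and $\nu$ is harmonic measure at $z=1$. Hence

$$
c^2=\theta^2\phi(1-\phi),\qquad g=\theta^2\phi(1-\phi)^2 .
$$

The ratio $g/c^2=1-\phi$ tends to zero as $\phi\to1$. For $\phi=1/2$ and $\tau=1$, the variance (1.1) is $0.251$, the variance in Theorem 4.1 is $0.074$, and the optimum is $0.037$.

**Example 7.2** (Max-autoregressive process). The shape is $Q_j=(1-\theta)^{j-1}$. Summing the geometric series gives $f\equiv1-\theta$, so $g=c^2$ and one threshold is enough.

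**Example 7.3** (Tied clusters). Let $\zeta$ have any law $\pi$ with finite second moment, and let $Q_j=I(j\le\zeta)$. Then $f\equiv c^2$. By Theorem 6.1, the variance in Theorem 4.1 is therefore the best that can be guaranteed in terms of $\pi$ alone.

## Appendix A: Proof of Proposition 3.1

Write $z=\frac12+\mathrm i\omega$. The Mellin transform $\varphi\mapsto\int_0^\infty\varphi(v)v^{z-1}\mathrm dv$ is an isometry from $L^2(0,\infty)$ to $L^2(\mathrm d\omega/2\pi)$. It maps the indicator of $(0,y]$ to $y^z/z$, and $\nu(\mathrm d\omega)=\mathrm d\omega/(2\pi|z|^2)$.

Apply the transform in the variable $U$, with $Q$ fixed. The series defining $\zeta(1)$ converges in $L^2$, hence so does the series in (3.2). For any complex weights,

$$
\mathrm E\Big|\sum_jw_j\frac{\eta(x_j)}{x_j}\Big|^2=\int|H(z)|^2f(\omega)\,\nu(\mathrm d\omega),\qquad H(z)=\sum_jw_jx_j^{z-1}. \tag{A.1}
$$

Taking $H=1$ gives $c^2=\int f\,\mathrm d\nu$.

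The map $z\mapsto1-1/z$ sends the half-plane $\operatorname{Re}z>1/2$ onto the unit disc, the point $1$ to $0$, and $\nu$ to the uniform law on the circle. If $\sum_j w_j=1$, then $H$ is bounded and analytic on the half-plane and $H(1)=1$. Therefore $\int\log|H|\,\mathrm d\nu\ge0$. By Jensen's inequality, (A.1) is at least $g$.

For the converse we use Szegő's theorem [10, Section 3.1]: for an integrable $h\ge0$ on the circle, the infimum of the mean of $|P|^2h$ over polynomials $P$ with $P(0)=1$ is the geometric mean of $h$. Thus $g$ is the infimum of $\int|H|^2f\,\mathrm d\nu$ over polynomials $H$ in $1/z$ with $H(1)=1$. Now

$$
z^{-p}=\int_0^1x^{z-1}\frac{(-\log x)^{p-1}}{(p-1)!}\,\mathrm dx,\qquad p\ge1 .
$$

So each such polynomial equals $\int x^{z-1}w(\mathrm dx)$ for a complex measure $w$ on $(0,1]$ with total mass one and $\int x^{-1/2}\,\mathrm d|w|<\infty$.

Move the mass of each interval $((j-1)/d,j/d]$ to its right endpoint. As $d\to\infty$, the resulting finite sums converge to $H$ boundedly and pointwise on the line $\operatorname{Re}z=1/2$. Hence (A.1) comes arbitrarily close to $g$. Replacing the weights by their real parts does not increase the left side of (A.1). This proves (3.3). The last assertion is the equality case of Jensen's inequality. □

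## Appendix B: Proofs for Section 4

We drop the index $n$ from $k,l,m,s$, and write $\varepsilon$ for the mixing coefficient in (M) or (M\*). By (3.1),

$$
(n/s)\varepsilon\to0,\qquad m^4k\varepsilon\to0,\qquad ms=o(r_n). \tag{B.1}
$$

In this appendix $\theta$ denotes $1/\sum_j j\pi_j$. Lemma B.3 shows that this is the extremal index.

### B.1. Counts of clusters and exceedances

Call intervals of $\{1,\dots,n\}$ *separated* if they are at distance at least $l$ from each other. A variable *belongs* to an interval if it is measurable for the corresponding $\sigma$-field in (M) or (M\*).

**Lemma B.1.** *Let complex variables $Y_1,\dots,Y_h$ with $|Y_i|\le1$, and events $A_1,\dots,A_h$, belong to successive separated intervals.*

1. *$|\mathrm E\prod Y_i-\prod\mathrm EY_i|\le16h\varepsilon$.*
2. *If all $\Pr(A_i)\le1/2$, then $\Pr(\bigcap A_i)\le\prod\Pr(A_i)+2\varepsilon$.*
3. *The law of $(I(A_i))_{i\le h}$ is within $2h\varepsilon$ of the product of its marginals in total variation.*

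*Proof.* Part 1 is the inequality of Volkonskii and Rozanov [17]. Part 2 follows by induction, the accumulated error being at most $\varepsilon(1+\frac12+\dots)$. For part 3, detach one coordinate at a time. Each step costs at most $\mathrm E|\Pr(A_i\mid\text{earlier indicators})-\Pr(A_i)|\le2\varepsilon$. □

By part 1, a sum of $O(n/s)$ variables belonging to separated intervals has the same limit law as the sum of independent copies.

Let $q=\lfloor n/s\rfloor$. Define the *trimmed blocks* $J_i=\{(i-1)s+1,\dots,is-l\}$ for $i\le q$. Let $K(u)$ be the number of trimmed blocks containing an exceedance of $u$. Put

$$
\bar K(u)=K(u)-\mathrm EK(u),\qquad \bar N(u)=N_n(u)-n\bar F(u).
$$

**Lemma B.2.** *Assume (M\*) and (C\*). For $j\le d$, let $u^{(j)}\ge u_{r_n}$ be thresholds with $r_n\bar F(u^{(j)})\to\tau x_j$, where $x_j\in(0,1]$. Then (M) and (C) hold at each $u^{(j)}$ with the same $\pi$. The vector*

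$$
k^{-1/2}\big(\bar K(u^{(j)}),\bar N(u^{(j)})\big)_{j\le d}
$$

*is asymptotically centred normal. Its limiting covariance matrix is $\alpha$ times the matrix of second moments of $(I(\zeta(x_j)>0),\zeta(x_j))_{j\le d}$.*

*Under (M) and (C) alone, the same holds for the single threshold $u_{r_n}$, with $\zeta(1)$ having law $\pi$.*

*Proof.* By (C), $N_s(u_{r_n})^2$ is uniformly integrable given $M_s>u_{r_n}$, and

$$
\Pr(M_s>u_{r_n})\sim\theta s\bar F(u_{r_n})\sim\alpha k/q .
$$

The probability that $N_s(u^{(j)})\ne N_s(u_n(x_j))$ is $o(s/r_n)$. So is the probability of an exceedance among the last $l$ positions of a block. The joint conditional limit in (C\*) therefore also holds at the thresholds $u^{(j)}$, for whole or trimmed blocks, with convergence of second moments. Given $\zeta(x)>0$, the variable $\zeta(x)$ has law $\pi$. This proves the first assertion.

By uniform integrability, the number of exceedances in the last $l$ positions of a block has second moment $o(k/q)$. These stretches are separated, so their centred total is $o_p(\sqrt k)$. The last $n-qs$ observations contain $o(1)$ exceedances on average.

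What remains is a sum over the separated blocks $J_i$, which we may treat as independent. The squared means of the summands are $o(k/q)$, and uniform integrability gives Lindeberg's condition. □

### B.2. Linearization

**Lemma B.3.** *Let $u$ be a threshold as in Lemma B.2, let $p=\bar F(u)$, and let $r/r_n$ have a finite positive limit. Then $\theta_r(u)\to\theta$, $\|a\|_1=O(1)$ and $\|\hat a-a\|_1=O_p(k^{-1/2})$. Moreover,*

$$
\sum_C(\hat a_C-a_C)=\frac rn\bar K(u)+o_p(k^{-1/2}), \tag{B.2}
$$

$$
\hat\theta_{n,r}(u)-\theta_r(u)=\frac{\bar K(u)-\theta\bar N(u)}{np}+o_p(k^{-1/2}). \tag{B.3}
$$

*Proof.* Put $\alpha'=\theta\lim rp$ and $\gamma=\lceil r/m\rceil p=O(1/m)$. For large $n$, $\gamma\le1/2$ and non-adjacent sub-blocks are separated.

*Step 1: runs of length at least two are negligible.* Let $\bar a_j=\max_{|C|=j}a_C$. Clearly $\bar a_1\le\gamma$. Remove $l$ positions between two adjacent sub-blocks if $j=2$, and keep every other sub-block if $j\ge3$. Lemma B.1 gives

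$$
\bar a_2\le\gamma^2+2\varepsilon+lp,\qquad \bar a_j\le\gamma^{\lceil j/2\rceil}+2\varepsilon .
$$

By (B.1), it follows that $\sum_{j=2}^m(jm\bar a_j)^{1/2}\to0$. In particular $\sum_{|C|\ge2}a_C\to0$ and $\|a\|_1=O(1)$.

Let $|C|=j$. The indicators averaged in $\hat a_C$ have covariance at most $\bar a_j$, and at most $\varepsilon$ at lags of $j\lceil r/m\rceil+l$ or more. Hence $\operatorname{var}\hat a_C\le O(j\bar a_j/(km))+\varepsilon$, uniformly in $C$. Summing standard deviations,

$$
\sqrt k\sum_{|C|=j}\mathrm E|\hat a_C-a_C|\le O\big((jm\bar a_j)^{1/2}\big)+m(k\varepsilon)^{1/2}.
$$

Since $m^4k\varepsilon\to0$, we obtain

$$
\|\hat a-a\|_1=O_p(k^{-1/2}),\qquad\sum_{|C|\ge2}|\hat a_C-a_C|=o_p(k^{-1/2}). \tag{B.4}
$$

*Step 2: runs of length one count clusters.* Let $b$ be $\lfloor r/m\rfloor$ or $\lceil r/m\rceil$, so that $s=o(b)$ and $bp\to0$. For $0\le t\le n-b$, let $I_t$ indicate an exceedance in $(t,t+b]$. Let $W_t$ be the number of blocks $J_i$ with $is\in(t,t+b]$ that contain an exceedance. Then

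$$
G_b:=\frac1b\sum_tI_t=\frac1b\sum_tW_t-\frac1b\sum_t(W_t-1)_++\frac1b\sum_tD_t,\qquad D_t=I_t-I(W_t>0).
$$

The first term on the right differs from $K(u)$ only through blocks within distance $b$ of the ends of the sample. The difference has absolute mean $O(bp)$.

For the second term, suppose first that the indicators of the events $\{J_i\text{ contains an exceedance}\}$ are independent. Then $\mathrm E(W_t-1)_+^2\le\mathrm E[W_t(W_t-1)]=O(b^2p^2)$, and summands at lags of $b$ or more are independent. The variance of the term is then $O(nbp^2)=o(k)$.

Passing to the true law costs at most $2q\varepsilon\to0$ in total variation. Since $\mathrm E(W_t-1)_+=\mathrm EW_t-1+\Pr(W_t=0)$, it changes the mean of the term by $O((n/b)(b/s)\varepsilon)\to0$. So the centred second term is $o_p(\sqrt k)$.

For the third term, $D_t\ne0$ requires an exceedance in $(t-s,t]$, in $(t+b-s,t+b]$, or in one of the gaps of length $l$ inside $(t,t+b]$. This has probability $O(sp+blp/s)=o(bp)$. Covariances at lags beyond $b+s+l$ are $O(\varepsilon)$. The variance of the term is thus $o(np)+O(n^2\varepsilon/b^2)=o(k)$.

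We have shown that $G_b-\mathrm EG_b=\bar K(u)+o_p(\sqrt k)$. Now $(n-r+1)\hat a_{\{i\}}$ equals $|B_i|G_{|B_i|}$ minus at most $r$ indicators. Over all $i$, these omitted indicators have total mean at most $r^2p=O(r)$. As $|B_i|$ takes at most two values,

$$
\sum_{i=1}^m(\hat a_{\{i\}}-a_{\{i\}})=\frac rn\bar K(u)+o_p(k^{-1/2}). \tag{B.5}
$$

Together with (B.4), this proves (B.2).

Each $J_i$ contains an exceedance with probability $\theta sp(1+o(1))$. By Lemma B.1, $\Pr(W_0>0)=\theta bp(1+o(1))+O(b\varepsilon/s)$, and the last term is $o(b/n)$. Hence $a_{\{i\}}\sim\theta|B_i|p$ uniformly in $i$, and $\sum_ia_{\{i\}}\to\alpha'$.

*Step 3: factorization adds no bias.* Let $E_i$ indicate an exceedance in $B_i$. Put $H_j=\prod_{i\le j}(1-E_i)$ and $H_0=H_{-1}=1$. Repeated use of $H_i=H_{i-1}-H_{i-1}E_i$ gives

$$
H_j=H_{j-1}+\sum_{i=1}^j(-1)^{j-i+1}H_{i-2}E_i\cdots E_j .
$$

The factors $H_{i-2}$ and $E_i\cdots E_j$ belong to separated intervals. So $\mathrm EH_j$ satisfies (2.1) at $y=a$, with an error of at most $m\varepsilon$ per step. The quantities $e_j=\max_{i\le j}|\mathrm EH_i-\Phi_i|$ therefore satisfy

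$$
e_j\le\Big(1+\sum_{i\le j}a_{\{i,\dots,j\}}\Big)e_{j-1}+m\varepsilon .
$$

It follows that

$$
|F_r(u)-\Phi(a)|\le m^2\varepsilon\exp\|a\|_1=o(1/k). \tag{B.6}
$$

*Step 4: expansion.* The polynomial $\Phi$ is affine in each variable, with coefficients in $\{-1,0,1\}$. All its partial derivatives at $y$ are therefore bounded by $\exp\|y\|_1$. So $\Phi$ and its first derivatives are Lipschitz on $\ell^1$-balls, with constants independent of $m$.

Put $a^\times_C=\prod_{i\in C}a_{\{i\}}$. By Step 1, $\|a-a^\times\|_1\to0$. By Step 2, uniformly in $i$,

$$
\Phi(a^\times)=\prod_j(1-a_{\{j\}})\to e^{-\alpha'},\qquad
\frac{\partial\Phi}{\partial y_{\{i\}}}(a^\times)=-\prod_{|j-i|\ge2}(1-a_{\{j\}})\to-e^{-\alpha'}.
$$

With (B.6), the first limit gives $F_r(u)\to e^{-\alpha'}$, that is, $\theta_r(u)\to\theta$. The mean value theorem and (B.4)–(B.6) give

$$
\Phi(\hat a)-F_r(u)=-e^{-\alpha'}\frac rn\bar K(u)+o_p(k^{-1/2}).
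$$

Expanding the logarithm and the quotient in the definition of $\hat\theta_{n,r}(u)$ yields (B.3). □

### B.3. Proofs of Theorems 4.1 and 4.2

*Deterministic thresholds.* We have $n\bar F(u_n(x))\sim k\tau x$. By (B.3) and Lemma B.2, the variables $\sqrt k\{\hat\theta_n(x_j)-\theta_{r_n(x_j)}(u_n(x_j))\}$ are jointly asymptotically normal, with covariances

$$
\frac{\alpha\,\mathrm E[\eta(x_i)\eta(x_j)]}{\tau^2x_ix_j}=\frac{\theta^2}{\alpha}\Gamma(x_i,x_j).
$$

At $x=1$ only (M) and (C) are used, and the variance is $(\theta^2/\alpha)\,\mathrm E(1-\theta\zeta(1))^2=\theta^2c^2/\alpha$. Conditions (B) and (B\*) allow the centring to be replaced by $\theta$.

*Order statistics.* We use monotonicity on a finite grid, in the manner of Ghosh [9]. After replacing $X_t$ by $F(X_t)$, we may assume that $F$ is uniform. Fix $x<1$ and put $r=r_n(x)$. Define $u^t$ by $r\bar F(u^t)=\tau+t/\sqrt k$. Then $u^0=u_n(x)$, and $\hat u_n(x)=u^{\hat t}$ for a random $\hat t$.

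For fixed $t$, Lemma B.2 applies to the pair $(u^t,u^0)$ with $x_1=x_2=x$. Consequently

$$
\bar K(u^t)-\bar K(u^0)=o_p(\sqrt k),\qquad\bar N(u^t)-\bar N(u^0)=o_p(\sqrt k). \tag{B.7}
$$

We have $\hat t<t$ if and only if $N_n(u^t)\ge\lceil\tau n/r\rceil$, while $\mathrm EN_n(u^t)=\tau n/r+tx\sqrt k(1+o(1))$. Thus $\hat t=O_p(1)$.

Next we check the bias at $u=u^t$. Let $r'=\lfloor\tau/\bar F(u)\rfloor$. Then $r'\ge r_n$ for large $n$, and $r'-r=O(r/\sqrt k)$. By (R),

$$
|F_{r'}(u)-F_{r'}(u_{r'})|\le|r'\bar F(u)-\tau|\le\bar F(u)=o(k^{-1/2}).
$$

So (B\*) gives $\theta_{r'}(u)-\theta=o(k^{-1/2})$.

By stationarity, $F_j(u)-F_{j+1}(u)=\Pr(M_j\le u<X_{j+1})$ is nonincreasing in $j$. Thus $F_j(u)$ is convex in $j$. By Lemma B.3, $F_{\lfloor yr\rfloor}(u)\to e^{-\alpha y}$ for all $y>0$. Convexity now implies that $r\{F_j(u)-F_{j+1}(u)\}\to\alpha e^{-\alpha}$, uniformly for $j$ between $r$ and $r'$. Therefore

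$$
\log F_r(u)-\log F_{r'}(u)=(r'-r)\theta\bar F(u)+o(k^{-1/2}),
$$

and so $\theta_r(u^t)-\theta=o(k^{-1/2})$. With (B.3) and (B.7), this gives

$$
\hat\theta_{n,r}(u^t)-\hat\theta_{n,r}(u^0)=o_p(k^{-1/2})\qquad\text{for each fixed }t. \tag{B.8}
$$

It remains to make (B.8) uniform over bounded sets of $t$. Fix $\delta>0$. If the event defining $a_C$ occurs at $u^{t+\delta}$ but not at $u^t$, then some $B_i$ with $i\in C$ contains a value in $(u^{t+\delta},u^t]$. In addition, all other $B_j$ with $j\in C$ of the same parity as $i$ contain an exceedance of $u^{t+\delta}$. By Lemma B.1,

$$
a_C(u^{t+\delta})-a_C(u^t)\le|C|\Big\{\frac{2\delta}{m\sqrt k}\,2^{1-\lfloor|C|/2\rfloor}+2\varepsilon\Big\}.
$$

The sum over $C$ is at most $A\delta/\sqrt k+2m^3\varepsilon$, where $A$ is an absolute constant. Each $\hat a_C(u^t)$ is monotone in $t$, so (B.2) and (B.7) give

$$
\sup_{t\le t'\le t+\delta}\|\hat a(u^{t'})-\hat a(u^t)\|_1=\sum_C\{\hat a_C(u^{t+\delta})-\hat a_C(u^t)\}\le\frac{A\delta+o_p(1)}{\sqrt k}.
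$$

Likewise, $(r/n)N_n(u^{t'})$ varies by at most $(\delta+o_p(1))/\sqrt k$ on this interval. By the Lipschitz property in Step 4, $\sqrt k\,\hat\theta_{n,r}(u^{t'})$ varies there by at most $A'\delta+o_p(1)$, with $A'$ independent of $t$ and $\delta$.

Cover a bounded set by finitely many such intervals, apply (B.8) at their endpoints, and let $\delta\downarrow0$. Since $\hat t=O_p(1)$, the proof is complete. □

## Appendix C: Proof of Theorem 5.1

Let $N_i(y)$ be the number of exceedances of $u_n(y)$ in the $i$th block of length $s$. Let each of $\varphi$ and $\varphi'$ be the identity or the indicator of $(0,\infty)$. Then

$$
\frac1k\sum_{i=1}^q\varphi(N_i(y))\,\varphi'(N_i(y'))\xrightarrow{p}\alpha\,\mathrm E[\varphi(\zeta(y))\,\varphi'(\zeta(y'))].
$$

To see this, treat odd and even $i$ separately, so that the summands may be taken independent. The means converge by (C\*). After truncation of the summands at a fixed level, the variance is $O(1/k)$. Uniform integrability controls the remainder.

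The left side is monotone in $y$ and $y'$, and the limit is continuous. Also $u_n(y')\le\hat u_n(x)\le u_n(y)$ with probability tending to one if $y<x<y'$ and (R) holds. So the convergence persists at the order statistics. Expanding the products $\hat\eta_{ij}\hat\eta_{ij'}$ shows that $\hat\Sigma\xrightarrow{p}\Sigma$ in both versions.

Hence $\hat w$ converges in probability to the minimizer $w^{[d]}$ of $w^\top\Sigma w+|w|^2/d$ subject to $\sum_j w_j=1$. Theorem 4.2 and Slutsky's lemma give the first assertion, with $\sigma_d^2=w^{[d]\top}\Sigma w^{[d]}$.

By (3.3), $\sigma_d^2\ge\theta^2g/\alpha$. Conversely, take any distinct points and any weights in (3.3), and move each point to a nearest grid point. As $d\to\infty$, the penalty $|w|^2/d$ vanishes and the quadratic form converges, by continuity of $\Gamma$. So $\limsup_d\sigma_d^2\le\theta^2g/\alpha$.

The assertion for $d_n$ follows by a diagonal argument, since weak convergence is metrizable. □

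## Appendix D: Proof of Theorem 6.1

If $\theta=1$, then $g=0$ and an independent sequence proves both parts. Assume from now on that $\theta<1$. Call a shape *elementary* if $Q_{L+1}=0$ almost surely for some $L$, and $0<\Pr(Q_2=0)<1$. We first treat elementary shapes and then approximate.

### D.1. Processes with the same extremal index at all high levels

Fix an elementary shape with extremal index $\theta^\circ$. Let $\mathbf e=(1,0,0,\dots)$, let $P$ be the law of $Q$ given $Q\ne\mathbf e$, and let $1/\theta_P=\int\sum_jq_j\,P(\mathrm d\mathbf q)$. For $\theta_P<\vartheta<1$, put

$$
\beta_\vartheta=\frac{\vartheta/\theta_P-1}{1-\vartheta},\qquad P_\vartheta=\frac{P+\beta_\vartheta\delta_{\mathbf e}}{1+\beta_\vartheta}.
$$

Since $\vartheta(\beta_\vartheta+1/\theta_P)=1+\beta_\vartheta$, the shape with law $P_\vartheta$ has extremal index $\vartheta$. The given shape has law $P_{\theta^\circ}$. The function $f$ associated with $P_\vartheta$ is bounded, is at least $P_\vartheta(\{\mathbf e\})(1-\vartheta)^2$, and is continuous in $\vartheta$ uniformly in $\omega$. So $g>0$, and $c^2$, $g$ and $\mathcal R(P_\vartheta)$ are continuous in $\vartheta$.

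For a function $\rho(v,\mathbf q)$ of $v>0$ and $\mathbf q\ne\mathbf e$, define

$$
(A_\vartheta\rho)(v)=\int\Big\{\rho(v,\mathbf q)-\vartheta\sum_{j:q_j>0}q_j\,\rho(vq_j,\mathbf q)\Big\}P(\mathrm d\mathbf q),\qquad
\rho(v,\mathbf e)=-\frac{(A_\vartheta\rho)(v)}{1-\vartheta}. \tag{D.1}
$$

Measure the distance between pairs $(\vartheta,\rho)$ by $|\vartheta-\vartheta'|+\sup_{v,\,\mathbf q\ne\mathbf e}|\rho-\rho'|$. Call a pair *admissible* if it lies in a fixed open ball around $(\theta^\circ,1)$. The ball is chosen so small that $\vartheta$ stays in a compact subset of $(\theta_P,1)$ and that $\rho$, including its values at $\mathbf e$, stays between two positive constants.

To an admissible pair we associate independent, identically distributed *marks* $(V_t,Q^{(t)})$, $t\in\mathbb Z$. On $\{0<V\le v_0\}$, a mark has density $\rho$ with respect to $\mathrm dv\otimes(P+\delta_{\mathbf e})$. The constant $v_0<1$ is so small that this set has mass at most $1/2$ for all admissible pairs. The remaining mass is uniform on $(v_0,1)\times\{\mathbf e\}$. Put

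$$
X_t=\max_{1\le j\le L}\frac{Q_j^{(t-j+1)}}{V_{t-j+1}} .
$$

This process is stationary and $(L-1)$-dependent, and $F$ is continuous. In particular (M\*) holds. We take $u_r$ as in (R).

**Lemma D.1.** *The process has extremal index $\vartheta$, and $\theta_r(u_r)-\vartheta=O(1/r)$ uniformly over admissible pairs. If $\rho(v,\mathbf q)\to1$ as $v\downarrow0$, uniformly in $\mathbf q\ne\mathbf e$, then (C\*) holds with shape $P_\vartheta$. For pairs that depend on $n$ and converge to $(\theta^\circ,1)$, it holds with shape $P_{\theta^\circ}$.*

*Proof.* For $v\le v_0$, let $\lambda(v)=\Pr(V<v)$ and $\mu(v)=\sum_j\Pr(V<vQ_j)$. By (D.1),

$$
\lambda(v)-\vartheta\mu(v)=\int_0^v\{(A_\vartheta\rho)(y)+(1-\vartheta)\rho(y,\mathbf e)\}\,\mathrm dy=0 .
$$

Independence of the marks and $Q_1=1$ give

$$
\bar F(1/v)=\mu(v)(1+O(v)),\qquad(1-\lambda(v))^{r+L}\le F_r(1/v)\le(1-\lambda(v))^r .
$$

Hence $\theta_r(1/v)=\vartheta+O(v+1/r)$, which proves the first assertion.

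For (C\*), let $v=1/u_{r_n}$, and call a mark *active* if $V<v$. In both cases of the lemma, $1/u_n(x)\sim xv$. Also, the law of $(V/v,Q)$ for an active mark converges in total variation to that of $(U,Q)$ with the stated shape.

Given $M_s>u_{r_n}$, with probability tending to one, exactly one of the marks with indices $2-L,\dots,s$ is active, and its index lies in $\{1,\dots,s-L+1\}$. On that event $N_s(u_n(x))=\sum_jI(V<Q_j/u_n(x))$. This gives the convergence in law.

Finally, $N_s(u_{r_n})$ is at most $L$ times a binomial variable with parameters $s+L$ and $\lambda(v)$. Its conditional third moment is therefore bounded, so the second moments converge. □

### D.2. Least favourable perturbations

We use Hájek's local asymptotic minimax theorem [16, Theorem 3.11.5] in the following form. Suppose that, for all real $h$,

$$
\log\frac{\mathrm dP_{n,h}}{\mathrm dP_{n,0}}=h\Delta_n-\tfrac12h^2J+o_p(1),\qquad\Delta_n\xrightarrow{d}N(0,J)
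$$

under $P_{n,0}$, with $J>0$. Suppose also that parameters $\theta_{n,h}$ satisfy $\sqrt k(\theta_{n,h}-\theta_{n,0})\to h\vartheta$. Then, for all estimators,

$$
\sup_{\mathcal H\text{ finite}}\liminf_{n\to\infty}\max_{h\in\mathcal H}\mathrm E_{n,h}\,\ell\big(\sqrt k(T_n-\theta_{n,h})\big)\ge\mathrm E\,\ell(\vartheta Z/\sqrt J). \tag{D.2}
$$

Call an admissible pair *simple* if $\rho(v,\mathbf q)=1$ for all $\mathbf q\ne\mathbf e$ whenever $v$ is small enough.

**Lemma D.2.** *Let $(\vartheta,\rho)$ be simple, let $\delta>0$, and let $T_n$ be tail estimators. For every large $n$, there is a simple pair $(\vartheta',\rho')$ within distance $\delta$ of $(\vartheta,\rho)$ under which*

$$
\mathrm E\,\ell\big(\sqrt k(T_n-\vartheta')\big)\ge\mathcal R(P_\vartheta)-\delta .
$$

*For arbitrary estimators, the same holds after a change in the law of the marks that keeps $F$ continuous and affects neither $u_{r_n}$ nor the law of $(\max\{X_t,u_{r_n}\})_t$.*

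*Proof.* Write $\beta=\beta_\vartheta$, and let $U$, $Q$, $\eta$ and $g$ refer to the shape $P_\vartheta$. Fix $\gamma>1$.

*The score.* Let $\psi^*$ be the element of least norm in the closed affine hull of $\{\eta(x)/x:0<x\le1\}$ in $L^2$. By (3.3), $\mathrm E[\psi^{*2}]=g$. The projection property gives $\mathrm E[\psi^*\eta(x)]=gx$ for all $x$. For any $\psi(U,Q)\in L^2$,

$$
(1+\beta)\,\mathrm E[\psi\,\eta(x)]=\int_0^x\{(A_\vartheta\psi)(y)+\beta(1-\vartheta)\psi(y,\mathbf e)\}\,\mathrm dy .
$$

So $\psi=\psi^*/g$ has second moment $1/g$ and satisfies, almost everywhere on $(0,1]$,

$$
(A_\vartheta\psi)(y)+\beta(1-\vartheta)\psi(y,\mathbf e)=1+\beta . \tag{D.3}
$$

Since $\int_0^1q_j^2\psi(yq_j,\mathbf q)^2\,\mathrm dy\le\int_0^1\psi(y,\mathbf q)^2\,\mathrm dy$, the operator $A_\vartheta$ is bounded from $L^2(\mathrm dy\otimes P)$ to $L^2(0,1)$.

Approximate $\psi^*/g$ on $\{\mathbf q\ne\mathbf e\}$ by a bounded function vanishing for small $y$, and define its values at $\mathbf e$ by (D.3). This produces a bounded function $\psi$ that satisfies (D.3), vanishes for small $y$ when $\mathbf q\ne\mathbf e$, and has $0<\mathrm E\psi^2\le\gamma/g$.

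*The alternatives.* Put $v_n=\gamma\tau\vartheta/\{(1+\beta)r_n\}$. Under $(\vartheta,\rho)$ and for large $n$, we have $\Pr(V\le v_n)=\gamma\tau\vartheta/r_n$. Given this event, $(V/v_n,Q)$ is distributed as $(U,Q)$. For $\xi=h/\sqrt k$, define

$$
\vartheta_\xi=\vartheta(1+\xi),\qquad\rho_\xi(v,\mathbf q)=\rho(v,\mathbf q)+\xi\,\psi(v/v_n,\mathbf q)I(v\le v_n),\qquad\mathbf q\ne\mathbf e .
$$

For large $n$ this pair is simple, at distance $O(k^{-1/2})$ from $(\vartheta,\rho)$. By (D.1) and (D.3), uniformly in $v\le v_n$,

$$
\begin{aligned}
\rho_\xi(v,\mathbf e)&=\beta+\xi\,\frac{\vartheta(\beta+1/\theta_P)-(A_\vartheta\psi)(v/v_n)}{1-\vartheta}+O(\xi^2)\\
&=\beta\{1+\xi\psi(v/v_n,\mathbf e)\}+O(\xi^2).
\end{aligned}
$$

*Local asymptotic normality.* Censor each mark with $V>v_n$, recording only that this inequality holds. The likelihood ratio of one censored mark is $1+\xi\psi(V/v_n,Q)+O(\xi^2)$ on $\{V\le v_n\}$, and $1+O(\xi v_n)$ otherwise.

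The ratio has mean one. It therefore equals $1+\xi Y+Y'$, where $Y$ is the centred version of $\psi(V/v_n,Q)I(V\le v_n)$ and

$$
\mathrm EY'=0,\qquad\mathrm EY'^2=O(\xi^4v_n+\xi^2v_n^2)=o(1/n).
$$

The ratios tend to one uniformly, $Y$ is bounded, and $(n/k)\mathrm EY^2\to J:=\gamma\tau\vartheta\,\mathrm E\psi^2$. Expanding the logarithm and applying the central limit theorem shows that the $n+L-1$ censored marks underlying $X_1,\dots,X_n$ satisfy the hypothesis of (D.2), with

$$
\frac{\vartheta^2}{J}\ge\frac1{\gamma^2}\,\frac{\vartheta g}{\tau}.
$$

Here $\vartheta g/\tau$ is the variance in the definition of $\mathcal R(P_\vartheta)$.

*Tail estimators.* For each $h$, we have $r_n\bar F(1/v_n)\to\gamma\tau$. So $N_n(1/v_n)$ has mean asymptotic to $\gamma\tau k$, and its variance is $O(k)$ by finite dependence. Hence $\hat u_n(1)>1/v_n$ with probability tending to one. On that event, $T_n$ agrees with a fixed function of $(\max\{X_t,1/v_n\})_{t\le n}$, and thus of the censored marks. As $\ell$ is bounded, (D.2) applies. Choose $\gamma$ close to one and then $\mathcal H$ large enough.

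*Arbitrary estimators.* Under each alternative, replace the conditional law of a mark given $V>v_n$ by its conditional law under $(\vartheta,\rho)$. The uncensored marks then have the likelihood ratio computed above, so (D.2) applies to every $T_n$. Since $u_{r_n}>1/v_n$ for large $n$, the change has the stated properties. □

### D.3. The theorem for elementary shapes

For (a), apply the second part of Lemma D.2 to $(\theta^\circ,1)$, with $\delta=\delta_n$ tending to zero slowly. The resulting processes satisfy all the conditions, by Lemma D.1 and $k_n=o(r_n^2)$.

For (b), we accumulate perturbations along a sparse sequence of sample sizes, a standard device for individual lower bounds; see [3]. Start from $(\theta^\circ,1)$ and apply Lemma D.2 repeatedly, with tolerances $\delta_1,\delta_2,\dots$. This gives increasing sample sizes $n_j$ and simple pairs $(\vartheta_j,\rho_j)$ under which the risk at $n_j$ is at least $\mathcal R(P_{\vartheta_{j-1}})-\delta_j$. Choose the tolerances successively so that $\sum_j\delta_j$ is as small as desired and $\sum_{i>j}\delta_i\le n_j^{-2}$.

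The pairs converge to an admissible pair $(\vartheta,\rho)$, and $\rho(v,\mathbf q)\to1$ uniformly in $\mathbf q\ne\mathbf e$ as $v\downarrow0$. By Lemma D.1, the limiting process satisfies all the conditions, with shape $P_\vartheta$.

The laws of $(X_1,\dots,X_{n_j})$ under $(\vartheta,\rho)$ and $(\vartheta_j,\rho_j)$ are within $O(1/n_j)$ in total variation. Also $\sqrt{k_{n_j}}(\vartheta-\vartheta_j)\to0$. The loss is bounded and uniformly continuous. So the lower limit of the risk along $(n_j)$ is at least $\mathcal R(P_\vartheta)$.

### D.4. General shapes

**Lemma D.3.** *Every cluster shape with $\theta<1$ is a limit of elementary shapes, in the sense that $\theta$, $c^2$, $g$ and the finite-dimensional laws of $\zeta$ converge.*

*Proof.* Let $S=\sum_jQ_j^{1/2+\mathrm i\omega}$, and let $S_L$ be its $L$th partial sum. For $0<\lambda<1$, choose $L>1/\lambda$ so large that

$$
\|S-S_L\|_{L^2(\Pr\otimes\nu)}\le\lambda,\qquad\mathrm E\sum_{j>L}Q_j\le\lambda .
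$$

Form $Q'$ by setting $Q_j=0$ for $j>L$ and then replacing the sequence by $\mathbf e$ with probability $\lambda$. This shape is elementary. As $\lambda\downarrow0$, the laws of $\zeta'$ converge to those of $\zeta$, and $\theta'=\theta+O(\lambda)$. Moreover,

$$
f'=(1-\lambda)\,\mathrm E|1-\theta'S_L|^2+\lambda(1-\theta')^2 .
$$

The function $D(\omega)=(\mathrm E|\theta S-\theta'S_L|^2)^{1/2}$ has norm $O(\lambda)$ in $L^2(\nu)$. Hence $f'\to f$ in $L^1(\nu)$, and $c'^2\to c^2$. By (3.3) and (A.1), $g$ is an infimum of functionals that are continuous on $L^1(\nu)$. So $\limsup g'\le g$.

In the other direction, $f'\ge\lambda(1-\theta')^2$ gives

$$
\sqrt f\le\sqrt{f'}\Big\{(1-\lambda)^{-1/2}+\frac{D}{(1-\theta')\sqrt\lambda}\Big\}.
$$

Taking logarithms and integrating yields $g\le g'\exp\{O(\sqrt\lambda)\}$. Thus $g'\to g$. □

Part (b) for a general shape follows by starting from a nearby elementary one.

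For (a), take elementary shapes $Q^{[i]}\to Q$ as in Lemma D.3, with the sequences of processes from Section D.3. Choose $n_1<n_2<\dots$ so that, for $n\ge n_i$, the $i$th sequence has the following properties:

- its mixing coefficient at lag $l_n$ is zero;
- the supremum in (B\*) is at most $1/(i\sqrt{k_n})$;
- its risk is at least $\mathcal R(Q^{[i]})-1/i$;
- the conditional second moment in (C), and the conditional law in (C\*) at the first $i$ rationals of $(0,1]$, are within $1/i$ of their limits.

Use the $i$th sequence for $n_i\le n<n_{i+1}$. Then (C\*) holds with shape $Q$ at rational points. It extends to all points because

$$
\Pr\{N_s(u_n(x))\ne N_s(u_n(y))\}\le(\tau s/r_n)(|x-y|+o(1)).
$$

The other conditions and the risk bound hold by construction. □
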